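\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dg}{^\circ}

\title{Hamiltonian paths with angles at least $\pi/6$\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polygonal path in the Euclidean \(d\)-space is called \textit{good} if any two of its consecutive edges form an angle of at least \(\pi/6\). We show that every finite set of points in the Euclidean \(d\)-space is the vertex set of a good path. For \(d=2\), this was conjectured by Fekete and Woeginger in 1997. The constant is optimal for every \(d\geq 2\). It improves the bounds of B\'ar\'any, P\'or, and Valtr, who obtained \(\pi/9\) in the plane and a smaller angle in higher dimensions. The proof is elementary and gives a polynomial-time algorithm.
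\end{abstract}

\maketitle

\section{Introduction}

A basic question on geometric graphs is whether a given finite set of points can be visited by a polygonal path or cycle all of whose angles lie in a prescribed range. Fekete and Woeginger~\cite{FW} began a systematic study of this question in 1997.

This paper is concerned with paths avoiding sharp turns. For points \(p,q,r\in\mathbb R^d\) with \(q\notin\{p,r\}\), let \(\angle pqr\in[0,\pi]\) be the angle between the vectors \(p-q\) and \(r-q\). A \textit{path} is a sequence \(p_1\dots p_n\) of distinct points; its edges are allowed to cross or overlap. The path is \textit{Hamiltonian} for the set \(\{p_1,\dots,p_n\}\), and it is \textit{good} if
\[
    \angle p_{i-1}p_ip_{i+1}\geq \pi/6 \qquad\text{for all } 1<i<n.
\]
Good cycles, which have at least three vertices, are defined in the same way with indices taken modulo~\(n\).

Fekete and Woeginger~\cite{FW} conjectured that every finite planar set has a good Hamiltonian path. They also conjectured that every large even planar set has a Hamiltonian cycle with all angles at most \(\pi/2\). After partial results of Dumitrescu, Pach, and T\'oth~\cite{DPT}, the second conjecture was proved by Biniaz~\cite{Biniaz}.

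In 2008, B\'ar\'any, P\'or, and Valtr~\cite{BPV} obtained the first positive bound for paths: every finite planar set has a Hamiltonian path with all angles at least \(\pi/9\). They extended this result to higher dimensions with a smaller angle. We also recall an announcement by Kyn\v{c}l of the bound \(\pi/6\) in the plane. We know of no published proof of it, and \(\pi/9\) is the bound quoted in~\cite{AHH, Biniaz}.

Our main result determines the optimal angle in all dimensions.

\begin{theorem}
\label{theorem:main}
For any \(d\), every finite non-empty set of points in \(\mathbb R^d\) has a good Hamiltonian path.
\end{theorem}

No general position is assumed. A well-known example shows that \(\pi/6\) cannot be increased for any \(d\geq 2\). Take the vertices of an equilateral triangle and its center. In any Hamiltonian path, the center is adjacent to an inner vertex of the path, and the angle at that vertex equals \(\pi/6\).

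The main step is a condition under which a new point can be added to a good path, possibly after reordering the path. We say that two distinct points \(u,v\) \textit{flank} a third point \(z\) if \(\angle zuv<\pi/3\) and \(\angle zvu<\pi/3\). In this case, \(\angle uzv>\pi/3\).

\begin{theorem}
\label{theorem:insertion}
Let a finite set \(S\subset\mathbb R^d\) have a good Hamiltonian path, and let \(z\notin S\). If no two points of \(S\) flank \(z\), then \(S\cup\{z\}\) has a good Hamiltonian path.
\end{theorem}

As in~\cite{BPV}, we remove some outer points, take a path through the remaining ones, and try to attach the removed points to its ends. To make this possible, B\'ar\'any, P\'or, and Valtr include restrictions on the directions of the end edges in their induction hypothesis. We impose no such restrictions and correct the ends afterwards. For this purpose, we combine an extremal choice of the path with rotations in the sense of P\'osa~\cite{Posa}. This gives Theorem~\ref{theorem:insertion}, which reduces Theorem~\ref{theorem:main} to the case when both endpoints of a diameter are flanked. In that case, we find at most six points that can be attached all together.

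\medskip

Section~\ref{section:preliminaries} collects the geometric lemmas. We prove Theorem~\ref{theorem:insertion} in Section~\ref{section:insertion} and Theorem~\ref{theorem:main} in Section~\ref{section:main}. Section~\ref{section:discussion} explains how to compute the path, and Section~\ref{section:open} contains two open problems.

\section{Preliminaries}
\label{section:preliminaries}

From now on, we write angles in degrees and denote the distance between \(p\) and \(q\) by \(|pq|\). We use the following standard facts without further reference. Angles with a common vertex satisfy the triangle inequality. For three distinct points \(p,q,r\), collinear or not, the three angles sum to \(180\dg\), and \(|pq|\geq|pr|\) implies \(\angle prq\geq\angle pqr\). For \(0<\theta\leq 90\dg\), the cone \(\{p\neq q:\angle pqr<\theta\}\) is convex and contains the open ball with center \(r\) and radius \(|qr|\sin\theta\).

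\subsection{Arcs pointing to a point}

An \textit{arc} \(pq\) is an ordered pair of distinct points. It \textit{points to} a point \(z\notin\{p,q\}\) if \(\angle zpq<30\dg\). Thus a new point \(z\) can be put in front of a good path \(p_1p_2\dots\) if and only if the \textit{first arc} \(p_1p_2\) does not point to \(z\). Put
\[
    g(\theta)=\cos\theta+\sqrt3\sin\theta=2\sin(\theta+30\dg).
\]

\begin{observation}
\label{observation:criterion}
An arc \(pq\) points to \(z\) if and only if \(g(\angle pzq)\,|zq|<|zp|\).
\end{observation}
\begin{proof}
Let \(\theta=\angle pzq\). In suitable planar coordinates, we have \(z=(0,0)\), \(p=(|zp|,0)\), and \(q=|zq|(\cos\theta,\sin\theta)\). The inequality \(\angle zpq<30\dg\) is equivalent to \(\sqrt3\,|zq|\sin\theta<|zp|-|zq|\cos\theta\).
\end{proof}

\begin{lemma}
\label{lemma:transitivity}
Let \(p,q,r,z\) be distinct points with \(\angle pqz\geq60\dg\) and \(\angle qrz\geq 60\dg\). If the arcs \(pq\) and \(qr\) point to \(z\), then so does \(pr\).
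\end{lemma}
\begin{proof}
Put \(\theta=\angle pzq\), \(\varphi=\angle qzr\), and \(\psi=\angle pzr\). Then \(\theta,\varphi\leq120\dg\), and so \(g(\theta),g(\varphi)\geq1\). By Observation~\ref{observation:criterion}, we have to show that \(g(\psi)|zr|<|zp|\).

Suppose first that \(\min\{\theta,\varphi\}\leq60\dg\). We claim that \(g(\psi)\leq g(\theta)g(\varphi)\). The claim is symmetric in \(\theta\) and \(\varphi\), so let \(\theta\leq 60\dg\). The difference \(\delta=\psi-\varphi\) satisfies \(|\delta|\leq\theta\). Since \(30\dg\leq\varphi+30\dg\leq150\dg\), we have \(|2\cos(\varphi+30\dg)|\leq\sqrt3\,g(\varphi)\). As \(g\) increases on \([0,60\dg]\), it follows that
\[
    g(\psi)=g(\varphi)\cos\delta+2\cos(\varphi+30\dg)\sin\delta\leq g(\varphi)g(|\delta|)\leq g(\varphi)g(\theta).
\]
Now Observation~\ref{observation:criterion} gives \(g(\psi)|zr|\leq g(\theta)g(\varphi)|zr|<g(\theta)|zq|<|zp|\).

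If \(\theta,\varphi>60\dg\), then \(\angle pqz\) and \(\angle qrz\) lie in \([60\dg,120\dg)\). The law of sines yields \(|zq|<|zp|/\sqrt3\) and \(|zr|<|zq|/\sqrt3\). Hence \(g(\psi)|zr|\leq2|zr|<|zp|\).
\end{proof}

\subsection{Points around a diameter}
\label{subsection:diameter}

Let \(X\subset\mathbb R^d\) be a finite set of diameter \(1\), and let \(a,b\in X\) satisfy \(|ab|=1\). For a point \(p\) of the set \(X'=X\setminus\{a,b\}\), put
\[
    \alpha(p)=\angle pab,\qquad \beta(p)=\angle pba,\qquad t(p)=\langle p-a,b-a\rangle.
\]
Then \(t(p)=|ap|\cos\alpha(p)=1-|bp|\cos\beta(p)\), and \(t(p)\leq1/2\) if and only if \(|pa|\leq|pb|\). The inequality \(|bp|\leq1\) gives \(|ap|\leq2\cos\alpha(p)\). In particular, \(\alpha(p)<90\dg\), and similarly \(\beta(p)<90\dg\). Since \(ab\) is a longest side of the triangle \(apb\), we have
\begin{equation}
\label{equation:diameter}
    \angle apb\geq60\dg\qquad\text{for all }p\in X'.
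\end{equation}
Interchanging \(a\) and \(b\) interchanges \(\alpha\) and \(\beta\) and replaces \(t\) by \(1-t\).

\begin{lemma}
\label{lemma:strand}
If \(p,q\in X'\) are distinct and \(t(p)\leq1/2\leq t(q)\), then the path \(apqb\) is good.
\end{lemma}
\begin{proof}
By symmetry, it suffices to show that \(\angle apq\geq30\dg\). Suppose otherwise, and put \(\alpha=\alpha(p)\). The vector \(a-p\) forms the angle \(\alpha\) with \(a-b\), so \(q-p\) forms an angle less than \(\alpha+30\dg\) with \(a-b\). Therefore,
\[
    0\leq t(q)-t(p)<-|pq|\cos(\alpha+30\dg)=|pq|\sin(\alpha-60\dg).
\]
Thus \(\alpha>60\dg\). Using \(|pq|\leq1\) and \(t(p)\leq2\cos^2\alpha\), we obtain
\[
    t(q)<2\cos^2\alpha+\sin(\alpha-60\dg).
\]
The right-hand side equals \(1/2\) at both ends of \([60\dg,90\dg]\). It is convex on this interval, because its second derivative (in radians) is \(-4\cos2\alpha-\sin(\alpha-60\dg)\geq3/2\). Hence \(t(q)<1/2\), a contradiction.
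\end{proof}

\begin{lemma}
\label{lemma:half}
Let \(p,q\in X'\) be distinct points such that
\[
    t(p)\leq1/2,\qquad \beta(q)<60\dg,\qquad \angle paq<30\dg,\qquad \angle pqb<60\dg.
\]
Then the following holds.
\begin{itemize}
    \item[(i)] The points \(p\) and \(q\) do not flank \(b\).
    \item[(ii)] If \(\alpha(q)<30\dg\), then \(\beta(q)\leq30\dg\).
\end{itemize}
\end{lemma}
\begin{proof}
Put \(\alpha=\alpha(q)\) and \(\beta=\beta(q)\).

(i) Suppose that \(p\) and \(q\) flank \(b\). Then \(\angle pbq>60\dg>\angle pqb\), and so \(|pq|>|pb|\geq|pa|\). Hence \(\angle aqp\leq\angle paq<30\dg\). It follows that \(\angle apq>120\dg\) and \(\angle aqb\leq\angle aqp+\angle pqb<90\dg\). The latter inequality gives \(\alpha>30\dg\), and therefore
\[
    |aq|/2<|aq|\sin\alpha=|bq|\sin\beta<|bq|\sin60\dg.
\]
Let \(f\) be the orthogonal projection of \(q\) onto the line \(ap\). As \(\angle apq>90\dg\), the point \(p\) lies on the segment \(af\). Moreover, \(|qf|=|aq|\sin\angle paq<|aq|/2\). Thus the convex cone \(\{r\neq b:\angle rbq<60\dg\}\) contains \(f\). It also contains \(a\), and hence \(p\). This contradicts \(\angle pbq>60\dg\).

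(ii) Suppose that \(\alpha<30\dg<\beta\). Then \(\angle aqb>90\dg\), so \(\angle aqp>30\dg>\angle paq\). This gives \(|pq|<|pa|\leq|pb|\), whence \(\angle pbq\leq\angle pqb<60\dg\). Thus the largest angle of the triangle \(pqb\) is at \(p\), and \(|pq|<|bq|\).

The vector \(b-q\) forms the angle \(\beta\) with \(b-a\), so \(p-q\) forms an angle less than \(\beta+60\dg\) with \(b-a\). Since \(\cos(\beta+60\dg)<0\), we get
\begin{align*}
    t(p)&\geq t(q)+|pq|\cos(\beta+60\dg)\\
    &\geq1-|bq|\big(\cos\beta-\cos(\beta+60\dg)\big)=1-\tfrac12\,g(\beta)|bq|.
\end{align*}
The inequality \(\alpha<30\dg\) says that the arc \(aq\) points to \(b\), so \(g(\beta)|bq|<1\) by Observation~\ref{observation:criterion}. Hence \(t(p)>1/2\), a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:cone}
Let \(p,u,v\in X'\). If \(\alpha(p)\geq60\dg\), both \(\angle pau\) and \(\angle pav\) are less than \(30\dg\), and both \(\beta(u)\) and \(\beta(v)\) are less than \(60\dg\), then \(\angle ubv\leq60\dg\).
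\end{lemma}
\begin{proof}
We have \(\alpha(u),\alpha(v)>30\dg\), so none of \(p,u,v\) lies on the line \(ab\). For \(r\in\{p,u,v\}\), let \(e_r\) be the unit vector in the direction of the component of \(r-a\) orthogonal to this line. If \(\omega\) is the angle between \(e_p\) and \(e_u\), then
\[
    \sqrt3/2<\cos\angle pau=\cos\alpha(p)\cos\alpha(u)+\sin\alpha(p)\sin\alpha(u)\cos\omega.
\]
The first summand is at most \(1/2\), so \(\omega<90\dg\). By the Cauchy--Schwarz inequality,
\[
    3/4<\cos^2\alpha(p)+\sin^2\alpha(p)\cos^2\omega\leq1-\tfrac34\sin^2\omega.
\]
Thus \(\omega<\arcsin(1/\sqrt3)\). The same bound holds for the angle between \(e_p\) and \(e_v\), and so \(\langle e_u,e_v\rangle>\cos\big(2\arcsin(1/\sqrt3)\big)=1/3\). Consequently,
\[
    \cos\angle ubv\geq\cos\beta(u)\cos\beta(v)+\tfrac13\sin\beta(u)\sin\beta(v).
\]
On the square \([0,60\dg]^2\), the right-hand side is concave in each of the variables \(\beta(u)\) and \(\beta(v)\) separately. Its values at the corners are \(1,\frac12,\frac12,\frac12\), so it is at least \(\frac12\).
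\end{proof}

\section{Proof of Theorem~\ref{theorem:insertion}}
\label{section:insertion}

We prove a more precise statement, in which only the possible endpoints of good paths matter.

\begin{lemma}
\label{lemma:rotation}
Let \(S\subset\mathbb R^d\) be a set of \(n\geq2\) points that has a good Hamiltonian path. Let \(z\notin S\), and let \(E\subseteq S\) be a set in which no two points flank \(z\). Suppose that every good Hamiltonian path of \(S\) starts at a point of \(E\) and that its first arc points to \(z\). Then \(S\cup\{z\}\) has a good Hamiltonian path with three consecutive vertices \(h,z,u\) such that \(h,u\in E\) and \(\angle hzu>60\dg\).
\end{lemma}
\begin{proof}
The reverse of a good path is good. Hence, for any good Hamiltonian path \(p_1\dots p_n\) of \(S\), we have \(p_1,p_n\in E\), and both arcs \(p_1p_2\) and \(p_np_{n-1}\) point to \(z\). We use three simple facts. The first two hold because no two points of \(E\) flank \(z\), and the third follows from the triangle inequality.
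\begin{itemize}
    \item[(A)] If \(p,q\in E\) are distinct and \(|zp|\geq|zq|\), then \(\angle pqz\geq60\dg\).
    \item[(B)] If \(p,q\in E\) and \(pq\) points to \(z\), then \(\angle pqz\geq60\dg\). In particular, \(qp\) does not point to \(z\).
    \item[(C)] If \(\angle pqz\geq60\dg\) and \(qr\) points to \(z\), then \(\angle pqr>30\dg\).
\end{itemize}
By (B), we have \(n\geq3\). For \(1\leq k<n\), call a good Hamiltonian path \(p_1\dots p_n\) of \(S\) a \textit{\(k\)-path} if
\begin{itemize}
    \item \(p_k\in E\);
    \item the arcs \(p_kp_{k+1}\) and \(p_kp_n\) point to \(z\);
    \item either \(k=1\) or \(\angle p_{k-1}p_kz\geq60\dg\).
\end{itemize}

\textit{Step 1. There is a \(1\)-path.} Take a good Hamiltonian path \(p_1\dots p_n\), oriented so that \(|zp_1|\geq|zp_n|\). By (A) and (C), we have \(\angle p_1p_np_{n-1}>30\dg\). Hence the path \(p_1p_np_{n-1}\dots p_2\) is good, and its first arc \(p_1p_n\) points to \(z\). Thus \(p_1\dots p_n\) is a \(1\)-path.

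\textit{Step 2. Rotating a \(k\)-path.} Let \(P=p_1\dots p_n\) be a \(k\)-path. Since \(p_np_{n-1}\) points to \(z\), fact (B) excludes \(k=n-1\). Consider the path
\[
    P^*=p_1\dots p_k\,p_np_{n-1}\dots p_{k+1}.
\]
Its only new angles are at \(p_k\) (if \(k>1\)) and at \(p_n\). The first exceeds \(30\dg\) by (C), and the second by (B) and (C). So \(P^*\) is good, and it is again a \(k\)-path. As \(p_{k+1}\) is an endpoint of \(P^*\), we conclude that
\begin{equation}
\label{equation:next}
    \text{in every \(k\)-path, }p_{k+1}\in E\text{ and the arc }p_{k+1}p_{k+2}\text{ points to }z.
\end{equation}
Together with (B), this also excludes \(k=n-2\). Therefore, \(k\leq n-3\).

\textit{Step 3. An extremal path.} Choose a \(k\)-path \(P=p_1\dots p_n\) with \(k\) as large as possible, and put
\[
    h=p_k,\qquad u=p_{k+1},\qquad u'=p_{k+2},\qquad v=p_n,\qquad v'=p_{n-1}.
\]
These points are distinct, except that possibly \(u'=v'\). We know that \(h,u,v\in E\) and that the arcs \(hu\), \(hv\), \(uu'\), \(vv'\) point to \(z\). Replacing \(P\) by \(P^*\) interchanges \((u,u')\) and \((v,v')\). We claim that neither of the Hamiltonian paths
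\[
    Q_1=p_1\dots p_{k-1}\,h\,u\,v\,v'\dots u',\qquad
    Q_2=p_1\dots p_{k-1}\,h\,v\,u\,u'\dots v'
\]
is good. Here the part between \(u'\) and \(v'\) follows \(P\).

By symmetry, it suffices to consider \(Q_1\). Suppose that it is good. Then its endpoint \(u'\) lies in \(E\), and (B) gives \(\angle huz\geq60\dg\) and \(\angle uu'z\geq60\dg\). By Lemma~\ref{lemma:transitivity}, the arc \(hu'\) points to \(z\). Thus \(Q_1\) is a \(k\)-path, and \eqref{equation:next} shows that \(uv\) points to \(z\). Now \(u\in E\), both \(uv\) and \(uu'\) point to \(z\), and \(\angle huz\geq60\dg\). Hence \(Q_1\) is a \((k+1)\)-path, contrary to the choice of \(k\).

\textit{Step 4. Inserting \(z\).} We may assume that \(|zu|\geq|zv|\). Then \(\angle uvv'>30\dg\) by (A) and (C). Every angle of \(Q_1\) other than \(\angle huv\) and \(\angle uvv'\) is an angle of \(P\). Since \(Q_1\) is not good, we obtain \(\angle huv<30\dg\).

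Both \(hu\) and \(hv\) point to \(z\), so \(\angle uhv<60\dg\), and therefore \(\angle hvu>90\dg\). Every angle of \(Q_2\) other than \(\angle hvu\) and \(\angle vuu'\) is an angle of \(P^*\). Since \(Q_2\) is not good, we obtain \(\angle vuu'<30\dg\). Consequently,
\[
    \angle huz\leq\angle huv+\angle vuu'+\angle u'uz<90\dg.
\]
As \(\angle zhu<30\dg\), it follows that \(\angle hzu>60\dg\). Also, (B) gives \(\angle zuv\geq\angle huz-\angle huv>30\dg\). Finally, \(\angle p_{k-1}hz\geq60\dg\) if \(k>1\). Hence the path
\[
    p_1\dots p_{k-1}\,h\,z\,u\,v\,v'\dots u'
\]
is good, as required.
\end{proof}

We now deduce Theorem~\ref{theorem:insertion}. If \(|S|=1\), or if the first arc of some good Hamiltonian path of \(S\) does not point to \(z\), then we put \(z\) in front of that path. Otherwise, Lemma~\ref{lemma:rotation} applies with \(E=S\). \hfill\(\square\)

\medskip

We need one more consequence of the lemma.

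\begin{corollary}
\label{corollary:ends}
Let \(S\subset\mathbb R^d\) be a finite set of at least two points that has a good Hamiltonian path, and let \(z\notin S\). If the first arc of every good Hamiltonian path of \(S\) points to \(z\), then there are two such paths whose first vertices \(u\) and \(v\) satisfy \(\angle uzv>60\dg\).
\end{corollary}
\begin{proof}
Let \(E\) be the set of first vertices of good Hamiltonian paths of \(S\). If two points of \(E\) flank \(z\), then they have the required property. Otherwise, we apply Lemma~\ref{lemma:rotation}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:main}

Suppose that the theorem fails, and let \(X\subset\mathbb R^d\) be a counterexample with the fewest points. Clearly, \(|X|\geq3\). Scale \(X\) so that its diameter is \(|ab|=1\), and use the notation of Subsection~\ref{subsection:diameter}.

By minimality and Theorem~\ref{theorem:insertion}, some points \(x,x'\in X\) flank \(a\), and some points \(y,y'\in X\) flank \(b\). By~\eqref{equation:diameter}, a pair containing one of \(a,b\) cannot flank the other. Therefore,
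\[
    x,x',y,y'\in X',\qquad \angle xax'>60\dg,\qquad\angle yby'>60\dg.
\]

Let \(Y\subseteq X\). An arc is \textit{initial} for \(Y\) if it is the first arc of a good Hamiltonian path of \(Y\). A point \(z\in Y\) is an \textit{entrance} of \(Y\) if there are initial arcs \(zp\) and \(zp'\) with \(\angle pzp'\geq60\dg\). In this case, for any \(w\neq z\), one of the angles \(\angle wzp\) and \(\angle wzp'\) is at least \(30\dg\). If \(Y\) is the vertex set of a good cycle, then every edge of the cycle is initial in both directions. In particular, every vertex at which the cycle has an angle of at least \(60\dg\) is an entrance.

\begin{lemma}
\label{lemma:entrance}
Let \(\{a,b\}\subseteq Y\subseteq X\), and let \(b\) be an entrance of \(Y\). Then \(a\) is not an entrance of \(Y\). Moreover, there are \(u,v\in X\setminus Y\) with \(\angle ubv>60\dg\) such that each \(w\in\{u,v\}\) satisfies
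\begin{itemize}
    \item[(i)] \(\angle wap<30\dg\) for every initial arc \(ap\) of \(Y\);
    \item[(ii)] \(\angle zwb<60\dg\) for every entrance \(z\) of \(Y\).
\end{itemize}
\end{lemma}
\begin{proof}
The set \(Y\) has a good Hamiltonian path, so \(S=X\setminus Y\) is not empty. If \(S\) were a single point, we could put it in front of a suitable good Hamiltonian path of \(Y\) starting at \(b\). Hence \(|S|\geq2\). By minimality, \(S\) has a good Hamiltonian path. Let \(ww'\dots\) be any such path.

Let \(zp\dots\) be a good Hamiltonian path of \(Y\). The concatenation \(\dots w'wzp\dots\) is a Hamiltonian path of \(X\), so it is not good. Thus, for every initial arc \(zp\) of \(Y\), either \(ww'\) points to \(z\) or \(\angle wzp<30\dg\). It follows that \(ww'\) points to every entrance of \(Y\), including \(b\), and this gives (ii). By~\eqref{equation:diameter}, the arc \(ww'\) does not point to \(a\). Hence \(a\) is not an entrance, and (i) holds. It remains to apply Corollary~\ref{corollary:ends} to the set \(S\) and the point \(b\).
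\end{proof}

Call \(a\) \textit{blunt} if \(\alpha(p)\geq60\dg\) for some \(p\in X'\), and call \(b\) \textit{blunt} if \(\beta(q)\geq60\dg\) for some \(q\in X'\). Such points satisfy \(t(p)\leq1/2\) and \(t(q)\geq1/2\), respectively, because \(|ap|,|bq|\leq1\).

\begin{lemma}
\label{lemma:position}
If \(b\) is not blunt, then \(t(y),t(y')>1/2\). If \(a\) is not blunt, then \(t(x),t(x')<1/2\).
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first statement. Suppose that \(b\) is not blunt and, say, \(t(y')\leq1/2\). Lemma~\ref{lemma:half}(i) with \(p=y'\) and \(q=y\) shows that \(\angle yay'\geq30\dg\). Together with~\eqref{equation:diameter}, this implies that the cycle \(ayby'\) is good and that \(b\) and \(y'\) are entrances of \(Y=\{a,y,b,y'\}\). The arc \(ay'\) is initial for \(Y\).

We claim that \(ab\) is initial as well. Note that
\[
    60\dg<\angle yby'\leq\beta(y)+\beta(y')<120\dg.
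\]
So we can write \(\{y,y'\}=\{y_1,y_2\}\) with \(\beta(y_1)>30\dg\). If \(\angle by_1y_2\geq30\dg\), then the path \(aby_1y_2\) is good. Otherwise, \(\angle by_2y_1>180\dg-120\dg-30\dg=30\dg\). Moreover, \(\angle by_2y_1<60\dg\) because \(y_1\) and \(y_2\) flank \(b\), and so \(\angle y_1by_2>90\dg\). Hence \(\beta(y_2)>90\dg-\beta(y_1)>30\dg\), and the path \(aby_2y_1\) is good. This proves the claim.

Take the points \(u,v\) given by Lemma~\ref{lemma:entrance}. Since \(\angle ubv>60\dg\), some \(w\in\{u,v\}\) has \(\beta(w)>30\dg\). On the other hand,
\[
    \beta(w)<60\dg,\qquad\alpha(w)=\angle wab<30\dg,\qquad\angle y'aw<30\dg,\qquad\angle y'wb<60\dg.
\]
This contradicts Lemma~\ref{lemma:half}(ii) with \(p=y'\) and \(q=w\).
\end{proof}

Up to interchanging \(a\) and \(b\), there are three cases.

\textit{Case 1.} Both \(a\) and \(b\) are blunt. Choose \(p,q\in X'\) with \(\alpha(p)\geq60\dg\) and \(\beta(q)\geq60\dg\). If \(p\neq q\), then the cycle \(apqb\) is good by Lemma~\ref{lemma:strand}. If \(p=q\), then the cycle \(apb\) is good by~\eqref{equation:diameter}. In either cycle, the angles at \(a\) and \(b\) are at least \(60\dg\). So both \(a\) and \(b\) are entrances of its vertex set, contrary to Lemma~\ref{lemma:entrance}.

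\textit{Case 2.} Neither \(a\) nor \(b\) is blunt. By Lemma~\ref{lemma:position}, we have \(t(x),t(x')<1/2<t(y),t(y')\). In particular, these four points are distinct. By Lemma~\ref{lemma:strand}, the paths \(axyb\) and \(ax'y'b\) are good. They form the good cycle \(axyby'x'\), whose angles at \(a\) and \(b\) exceed \(60\dg\). Again, this contradicts Lemma~\ref{lemma:entrance}.

\textit{Case 3.} The point \(a\) is blunt and \(b\) is not. Choose \(p\in X'\) with \(\alpha(p)\geq60\dg\). By Lemma~\ref{lemma:position}, we have \(t(p)\leq1/2<t(y),t(y')\). Since \(\angle yby'>60\dg\), Lemma~\ref{lemma:cone} shows that one of the angles \(\angle pay\) and \(\angle pay'\) is at least \(30\dg\); say, \(\angle pay'\geq30\dg\). By Lemma~\ref{lemma:strand} and~\eqref{equation:diameter}, the cycle \(apyby'\) is good. For its vertex set, \(b\) is an entrance and \(ap\) is an initial arc. Lemma~\ref{lemma:entrance} now gives points \(u,v\in X'\) with
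\[
    \angle pau<30\dg,\qquad\angle pav<30\dg,\qquad\angle ubv>60\dg.
\]
As \(b\) is not blunt, this contradicts Lemma~\ref{lemma:cone}.

Every case leads to a contradiction, and the theorem follows. \hfill\(\square\)

\section{Discussion: Finding a good path}
\label{section:discussion}

The proof can be read as a recursive algorithm. Given a set \(X\) of \(n\geq 3\) points, we find a diameter \(ab\) and look for pairs flanking its endpoints. This takes \(O(dn^2)\) arithmetic operations.

If some \(z\in\{a,b\}\) is not flanked, we compute a good path for \(S=X\setminus\{z\}\) and follow the proof of Lemma~\ref{lemma:rotation} with \(E=S\). Instead of choosing \(k\) maximal, we increase it by one whenever \(Q_1\) or \(Q_2\) is good. After inspecting \(O(n)\) paths, we either meet a good path to which \(z\) can be attached or insert \(z\) as in Step~4.

If both endpoints are flanked, then Section~\ref{section:main} specifies a set \(Y\) of at most six points. It is the vertex set of the quadrilateral from the proof of Lemma~\ref{lemma:position} or of one of the cycles from Cases~1--3. We compute a good path for \(S=X\setminus Y\). In Cases~1 and~2, it can be joined to a path of \(Y\) at once. In the two other situations, let \(E\) consist of the points of \(S\) satisfying (i) and (ii) of Lemma~\ref{lemma:entrance}. We have shown that no two such points subtend an angle greater than \(60\dg\) at \(b\). Hence the same procedure with \(z=b\) cannot reach Step~4. So it meets a good path violating the hypothesis of Lemma~\ref{lemma:rotation}, and any such path can be joined to a path of \(Y\).

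Each level makes one recursive call and performs \(O(dn^2)\) further operations. Thus a good Hamiltonian path can be found with \(O(dn^3)\) arithmetic operations and comparisons.

\section{Open problems}
\label{section:open}

\subsection{Cycles}
A set has no good Hamiltonian cycle if one of its points sees every pair of other points at an angle less than \(\pi/6\). We do not know whether the following stronger assumption is enough to produce such a cycle.

\begin{problem}
Let every point of a finite non-empty set \(X\subset\mathbb R^d\) be flanked by two points of \(X\). Does \(X\) have a good Hamiltonian cycle?
\end{problem}

\subsection{Infinite sets}
B\'ar\'any and P\'or~\cite{BP} proved that an infinite discrete set can also be arranged on a polygonal path whose angles are bounded away from zero. Our argument may reorder the whole path when a single point is added, so it does not apply to infinite sets directly.

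\begin{problem}
Can every infinite subset of \(\mathbb R^d\) without accumulation points be arranged on a one-way or two-way infinite path with all angles at least \(\pi/6\)?
\end{problem}

\end{document}
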